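# A short proof of the dichotomy for edge subdivision to H-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piecyk and Sandeep determined, for every graph $H$, the complexity of destroying all induced copies of $H$ by at most $k$ edge subdivisions. We give a short proof of their full theorem, including the lower bound under the Exponential Time Hypothesis. It uses three reductions, and the only hardness results it assumes are those for Vertex Cover and Cluster Deletion.

## 1. Introduction

Graphs are finite and simple. A *copy* always means an induced copy, and a graph is *$H$-free* if it has no copy of $H$. For fixed $H$, the problem **$H$-free Subdivision** asks whether a given graph can be made $H$-free by at most $k$ edge subdivisions. Edges created by a subdivision may be subdivided again.

A *branch vertex* is a vertex of degree at least 3. A *subdivided star* is a tree with at most one branch vertex. A *subdivided bistar* is a tree with exactly two branch vertices, which are adjacent.

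**Theorem (Piecyk and Sandeep [8]).** *Let $H$ be a fixed nonempty graph. If every component of $H$ is a subdivided star or a subdivided bistar, and at most one is a subdivided bistar, then $H$-free Subdivision is solvable in polynomial time. Otherwise it is NP-complete and, assuming the Exponential Time Hypothesis (ETH), has no $2^{o(k)}n^{O(1)}$-time algorithm.*

**The previous proof.** The proof in [8] is the only one we know. Its hardness part uses ten constructions:

- one for graphs whose branch vertices span at least two edges;
- two for the remaining graphs with a triangle;
- three for the remaining graphs with a cycle;
- three for trees, and one for disconnected forests.

It also relies on the edge deletion dichotomy of Aravind, Sandeep and Sivadasan [2] and on the inapproximability reductions of Bliznets, Cygan, Komosa and Pilipczuk [3].

**What is new.** We prove the same theorem with three reductions, using no result from [2], [3] or [8]. One reduction covers all graphs with a cycle, and two short ones cover all forests. The main new idea is to count cycles by length, or copies of a subgraph by distance, and to compare the counts lexicographically. Gluing and subdividing may create many new objects, but the first count that changes goes down (Lemmas 4 and 6). This replaces the case analysis for graphs with a cycle. For forests, the new observation is that an unintended copy would have all its branch vertices inside one star.

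**Borrowed ideas.** The algorithm and the NP-membership argument are those of [8]. Section 3 combines pendant paths, as in [8], with attached cliques, as in [2]. The construction in Section 4 is standard. Versions appear in Alon and Stav [1], in [8], and in the work of Gishboliner and Honest [4] on deleting edges to destroy non-induced subgraphs, which contains analogues of Lemmas 2 and 3. The idea of joining different copies of $H$ completely, used in Section 5, appears for trees in [8]. Lexicographic extremal choices go back to Lewis and Yannakakis [7], and decomposition along clique cutsets is classical [10].

**What we assume.** Call a problem *hard* if it is NP-hard and, under ETH, has no $2^{o(k)}n^{O(1)}$-time algorithm. Hardness is preserved by polynomial reductions that multiply $k$ by a constant. We use that the following two problems are hard.

- **Vertex Cover** on graphs of girth greater than any fixed constant [5, 9]. The known bound excludes time $2^{o(n+m)}$, which suffices since we may assume $k\le n$.
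- **Cluster Deletion** [6]: can one delete at most $k$ edges from a graph so that no induced three-vertex path $P_3$ remains?

Throughout, $h=|V(H)|$. An edge of the input graph is *touched* if it is subdivided at least once.

## 2. Essential edges and the algorithm

An edge of a graph is *essential* if it lies on a cycle or on a path between two branch vertices.

**Lemma 1.** *Let $H$ be any graph.*

*(a) $H$ satisfies the condition of the theorem if and only if it has at most one essential edge.*

*(b) If a graph contains a copy of $H$, and a sequence of subdivisions touches no essential edge of that copy, then the result contains a copy of $H$.*

*Proof.* (a) A cycle gives at least three essential edges. In a tree, the essential edges are those of the smallest subtree containing all branch vertices. There are none exactly for subdivided stars, and one exactly for subdivided bistars.

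(b) An inessential edge is a bridge with no branch vertex on one side, so it lies on a pendant path. Subdividing such edges only lengthens pendant paths, which we can cut back to their original lengths. ∎

**The algorithm.** Suppose $H$ has at most one essential edge. Search for a copy of $H$, and accept if there is none. Otherwise, reject if $k=0$ or if $H$ has no essential edge. In the remaining case, subdivide the essential edge of the copy, decrease $k$, and repeat.

By Lemma 1(b), every solution makes this subdivision. We may make it first, since the outcome depends only on how often each edge is subdivided. Each round removes an edge joining two branch vertices and creates no such edge. So the number of rounds is at most the number of input edges, and the algorithm is polynomial.

**Membership in NP.** For any $H$, no edge needs more than $h+1$ subdivisions. Indeed, a copy of $H$ misses an inner vertex of each path with $h+1$ inner vertices, so it survives when we lengthen the path at that vertex. Hence yes-instances have solutions of polynomial size.

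It remains to prove hardness when $H$ has at least two essential edges. Pairwise intersecting edges of a forest form a star, so there are three cases:

1. $H$ is a forest whose essential edges form a star (Section 3).
2. $H$ is a forest with two disjoint essential edges (Section 5).
3. $H$ has a cycle (Section 6).

## 3. Forests whose essential edges form a star

Let the essential edges form $K_{1,r}$, where $r\ge2$. The leaves of this star are branch vertices of $H$. The graph $H$ consists of the star, pendant paths attached to it, and a disjoint union $H'$ of subdivided stars. Put $t=1$ if the centre of the star is a branch vertex. Otherwise put $t=2$; then $r=2$ and the centre carries no pendant path.

Let $(B,k)$ be an instance of Cluster Deletion with $k\le|E(B)|$. Form $B^+$ by adding, for each $v\in V(B)$, $r-2$ new cliques of size $k+1$, each completely joined to $v$. Form $\Gamma$ by attaching $h$ pendant paths of length $h$ at each vertex of $B^+$ and adding a disjoint copy of $H'$. Output $(\Gamma,tk)$.

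> $(\ast)$ A subdivision of $\Gamma$ contains a copy of $H$ if and only if the corresponding subdivision of $B^+$ contains a copy of $K_{1,r}$ whose leaves, and whose centre if $t=1$, are vertices of $B^+$.

Indeed, such a star extends to $H$ by initial segments of pendant paths and a copy of $H'$, which survives by Lemma 1(b). Conversely, consider the star of essential edges in a copy of $H$. It contains two branch vertices, so it is not in the subdivided $H'$. All other branch vertices belong to $B^+$. The centre thus has two neighbours in $B^+$, so it is not one of the vertices added on pendant paths. This proves $(\ast)$.

Suppose $B-F$ is $P_3$-free and $|F|\le k$. Subdivide each edge of $F$ exactly $t$ times. For $t=2$, no new vertex has two neighbours in $B^+$. So for either value of $t$, a star as in $(\ast)$ would be an induced subgraph of $B^+-F$. This is impossible, as every neighbourhood in $B^+-F$ is a union of at most $r-1$ cliques.

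Conversely, suppose at most $tk$ subdivisions make $\Gamma$ $H$-free, and let $F$ be the set of touched edges of $B$. If $t=2$, then by $(\ast)$ no edge of $B$ is subdivided exactly once. Hence $|F|\le k$ for either value of $t$. Suppose $B-F$ has an induced $P_3$ with centre $v$. If $r>2$, then $t=1$, so each of the $r-2$ cliques at $v$ has a vertex whose edge to $v$ is untouched. Thus the $P_3$ extends to a star as in $(\ast)$, a contradiction. So $B-F$ is $P_3$-free. ∎

## 4. Frames

The other two reductions start from a Vertex Cover instance $(G,k)$ of girth greater than $2h$. We may assume that $G$ has more than $2h$ vertices, that none is isolated, and that $k\le|V(G)|$. Orient its edges arbitrarily.

Let $Y$ be a graph with two distinguished edges $f_1\ne f_2$. We define a graph $G*Y$.

- For each $x\in V(G)$, take an edge $e_x$, called a *selector*. If $f_1$ and $f_2$ are disjoint, the selectors are pairwise disjoint. Otherwise they form a star with centre $q$.
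- For each oriented edge $xy$ of $G$, add a *frame*: a graph isomorphic to $Y$ in which $e_x,e_y$ play the roles of $f_1,f_2$ and all other vertices are new.

Frames of intersecting edges of $G$ share exactly one selector. Frames of disjoint edges share at most the vertex $q$. In particular, frames are induced subgraphs.

**Lemma 2.** *Suppose a graph has a subgraph $F_{xy}$ for each edge $xy$ of $G$, and that the subgraphs for disjoint edges are edge-disjoint. If $G$ has no vertex cover of size at most $k$, then any $k$ subdivisions leave some $F_{xy}$ untouched.*

*Proof.* Fix a touched edge. The edges $xy$ for which $F_{xy}$ contains it intersect pairwise, so they have a common end, as $G$ is triangle-free. Choose one such end for each touched edge. Some edge $xy$ is not covered by these at most $k$ vertices, and $F_{xy}$ is untouched. ∎

**Lemma 3.** *Let $S$ be a set of at most $h$ vertices of $G*Y$ that is contained in no frame. Then, for some $x\in V(G)$, the set $S\setminus e_x$ splits into two nonempty parts such that no frame meets both.*

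*Proof.* Give each vertex a *support* in $V(G)$. It is $\emptyset$ for $q$, $\{x\}$ for any other end of $e_x$, and $\{x,y\}$ for a new vertex of the frame of $xy$. The supports of the vertices of $S$ cover at most $2h$ vertices, which therefore induce a forest $\Phi$ in $G$.

Since $S$ lies in no frame, $V(\Phi)$ is not contained in an edge of $G$. So $\Phi-x$ is disconnected for some $x$: take a non-leaf if $\Phi$ is connected, and a vertex outside $\Phi$ otherwise.

The support of each vertex of $S\setminus e_x$ meets exactly one component of $\Phi-x$, and every component arises in this way. Two vertices of a common frame give the same component. Split $S\setminus e_x$ into the vertices that give one fixed component and the rest. ∎

## 5. Forests with two disjoint essential edges

Let $f_1,f_2$ be disjoint essential edges of the forest $H$. Form $\Gamma$ from $G*H$ by joining every two vertices that lie in no common frame. Output $(\Gamma,k)$. The frames are still copies of $H$, so no-instances map to no-instances by Lemma 2.

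Given a vertex cover of size at most $k$, subdivide $e_x$ once for each $x$ in the cover. Suppose the result contains a copy $J$ of $H$, and put $S=V(J)\cap V(\Gamma)$.

*Suppose $S$ lies in no frame.* Take $x$ from Lemma 3 and put $W=S\setminus e_x$. The two parts of $W$ are completely joined and $J$ is a forest, so $J[W]$ is a star.

A vertex of $J$ outside $W$ is a subdivision vertex or an end of $e_x$. In the latter case it has at most one neighbour in $W$, since $J$ is acyclic. It has at most one further neighbour in $J$, namely its neighbour along the possibly subdivided edge $e_x$. Thus all branch vertices of $J$ lie in $W$, and so all essential edges of $J$ lie in the star $J[W]$. But two of them are disjoint, a contradiction.

*Suppose $S$ lies in a frame.* Let $F$ be this frame after the subdivisions. Any vertex of $J$ outside $F$ subdivides a selector disjoint from $F$, so it is isolated in $J$.

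For a graph $X$, let $\Psi(X)$ be the sum of $1/\operatorname{dist}_X(u,v)$ over all pairs of distinct branch vertices, where $1/\infty=0$. This sum ignores isolated vertices and cannot increase on passing to a subgraph. Hence $\Psi(H)=\Psi(J)\le\Psi(F)$. But $F$ is the forest $H$ with one or two essential edges subdivided. It has the same branch vertices, no distance between them has decreased, and one has increased. So $\Psi(F)<\Psi(H)$, a contradiction. ∎

## 6. Graphs with a cycle

We choose a component $C$ of $H$, a block $T$ of $C$, and a suitable piece $A$ of $T$. We first locate all copies of $A$ in the subdivided graph. One lemma, applied twice, then excludes $T$ from the central part of that graph and $C$ from all of it.

For $j\in\{1,2\}$, a *$j$-atom* is a $j$-connected graph (so it has more than $j$ vertices) that cannot be disconnected by deleting a clique of size $j$. The maximal induced 1-atoms of a connected graph are its blocks. Every cycle is a 2-atom. Sequences are compared lexicographically.

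### 6.1 Counting cycles by length

For an edge $e$ of a graph $Z$, let $c_Z(e)=(c_3,c_4,\dots)$, where $c_i$ is the number of cycles of length $i$ through $e$, induced or not. Put $\rho(Z)=\max_e c_Z(e)$. Passing to a subgraph cannot increase $\rho$.

**Lemma 4.** *Let $Y'$ arise from $Y$ by subdividing one edge, and let $Z$ be an induced 2-atom of $Y'$. Then either $Z$ is an induced subgraph of $Y$, or $Y$ has an induced 2-atom $Z'$ with $|V(Z')|\le|V(Z)|$ and $\rho(Z')>\rho(Z)$.*

*Proof.* Let $s$ subdivide $xy$. If $Z$ misses $x$ or $y$, then it also misses $s$, and it is an induced subgraph of $Y$. So assume $x,y\in V(Z)$, and choose $e$ with $c_Z(e)=\rho(Z)$. This edge lies on a shortest cycle of $Z$. If $e$ is incident with $s$, then $Y$ has smaller girth than $Z$, and we take for $Z'$ a shortest cycle of $Y$.

Otherwise $e$ has an end in a component $D$ of $Z-\{x,y\}$ that does not contain $s$. Put $Z'=Y[V(D)\cup\{x,y\}]$. Its only edge outside $Z$ is $xy$.

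To see that $Z'$ is a 2-atom, let $K$ be a clique of $Z'$ with at most two vertices. If $K=\{x,y\}$, then $Z'-K=D$ is connected. Otherwise $K$ is a clique of $Z$, so $Z-K$ is connected. Then every vertex of $D-K$ has a path in $Z'-K$ to the clique $\{x,y\}\setminus K$, so $Z'-K$ is connected.

Since $Z'$ is 2-connected, it has a cycle through $e$ and $xy$. Let $\ell$ be the least length of such a cycle. The cycles of $Z$ through $e$ that stay in $V(Z')$ are exactly the cycles of $Z'$ through $e$ that avoid the edge $xy$. Any other cycle of $Z$ through $e$ consists of an $x$–$y$ path through $e$, of length at least $\ell-1$, and an $x$–$y$ path of length at least 2. It is therefore longer than $\ell$. Thus $c_Z(e)$ and $c_{Z'}(e)$ agree below length $\ell$, and $c_{Z'}(e)$ is larger at length $\ell$. ∎

### 6.2 Counting copies by distance

An induced subgraph $R$ *hangs at* $Q\subseteq V(R)$ if no vertex of $R-Q$ has a neighbour outside $R$.

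**Lemma 5.** *Let $j\in\{1,2\}$, let $Y$ be $j$-connected, and let $w\in V(Y)$. Let $A$ be an induced $j$-atom of $Y$, no copy of which lies in a larger induced $j$-atom of $Y$. Then $Y$ has a copy $A_0$ of $A$ and an induced subgraph $R$ such that*

- *$Q=V(A_0)\cap V(R)$ is a clique of size $j$, and $R$ hangs at $Q$;*
- *$R$ contains $w$ and every copy of $A$ other than $A_0$.*

*Proof.* If a clique of size $j$ disconnects $Y$, write $Y$ as the union of two smaller induced subgraphs that meet exactly in this clique. Both are $j$-connected, and each induced $j$-atom lies in one of them. Repeating this gives a tree-decomposition of $Y$ whose bags are $j$-atoms and in which adjacent bags meet in cliques of size $j$. Every copy of $A$ lies in a bag, and hence is a bag.

Root the tree at a bag containing $w$, and let $A_0$ be a deepest bag isomorphic to $A$. If $A_0$ is not the root, let $R$ be the union of the bags outside the subtree of $A_0$. If $A_0$ is the root, it is the only copy of $A$, and we let $R$ be a clique of size $j$ in $A_0$ containing $w$. ∎

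**Lemma 6.** *Let $j,Y,A,A_0,R,Q$ be as in Lemma 5. Let $U$ be a graph containing copies $R_1,\dots,R_m$ of $R$. Suppose each $R_i$ hangs at its copy $Q_i$ of $Q$, and meets each other $R_l$ in a proper subset of $Q_i$. If every copy of $A$ in $U$ lies in some $R_i$, then $U$ is $Y$-free.*

*Proof.* For vertex sets $M,M'$ of a graph $X$, let $d_X(M,M')$ be the least total length of $j$ disjoint paths from $M$ to $M'$, or $\infty$ if there are none. Paths of length zero are allowed. For a copy $M$ of $A$, let $p_X(M)=(p_0,p_1,\dots)$, where $p_s$ counts the copies $M'$ of $A$ in $X$ with $d_X(M,M')\le s$.

Let $M$ be a copy of $A$ in $U$. It lies in some $R_i$ and corresponds to a copy $\overline M$ in $R$. We claim that
$$p_U(M)<p_Y(\overline M).\tag{1}$$

Put $r=d_Y(\overline M,Q)$, which is finite by Menger's theorem. Since $Q$ is a clique, a path that leaves $R$ and returns can be shortened without using new vertices. The same holds for $R_i$. So the copies of $A$ inside $R_i$ contribute to $p_U(M)$ exactly what those inside $R$ contribute to $p_Y(\overline M)$.

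Any other copy $M'$ in $U$ lies in some $R_l$ with $l\neq i$. Of $j$ disjoint paths from $M$ to $M'$, all meet $Q_i$, but at least one does not end there. Cutting each at its first vertex in $Q_i$ shows that $d_U(M,M')>r$. So these copies contribute nothing up to position $r$. In $Y$, however, $A_0$ is not contained in $R$, and it contributes at position $r$ because it contains $Q$. This proves (1).

Now choose a copy $M^*$ of $A$ in $Y$ with $p_Y(M^*)$ largest. If $U$ contained a copy of $Y$, the image $M$ of $M^*$ would satisfy $p_U(M)\ge p_Y(M^*)\ge p_Y(\overline M)$, contradicting (1). ∎

### 6.3 The reduction

Among the components of $H$ that have a cycle, let $C$ have the most vertices. Make the following choices.

1. Let $T$ be a block of $C$ with the most vertices; it is 2-connected. Apply Lemma 5 to $C$ and $T$, with $j=1$ and any vertex. This gives a copy $T_0$ of $T$ and a subgraph $R$ hanging at a vertex $w$ of $T_0$.
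2. Among the induced 2-atoms of $T_0$ with largest $\rho$, let $A$ have the most vertices. Apply Lemma 5 to $T_0$ and $A$, with $j=2$ and the vertex $w$. This gives a copy $A_0$ of $A$ and a subgraph $R'$ of $T_0$ that contains $w$ and hangs, in $T_0$, at an edge of $A_0$.
3. Let $\tau$ be a vertex of $A_0$ outside $R'$, so $\tau\ne w$. Let $f_1,f_2$ be two edges of $A_0$ at $\tau$.

Form $\Gamma$ from $G*C$ by identifying the frames' copies of $R$ whenever they hang at the same vertex. The resulting copies of $R$ are pairwise disjoint. The frames are still copies of $C$. Since $w\ne\tau$, frames of disjoint edges of $G$ still share only $q$.

**Claim.** *Let $U$ arise from $\Gamma$ by subdividing $e_x$ once for each $x$ in a vertex cover of $G$. Then $U$ is $C$-free.*

*Proof.* Let $\Gamma_0=G*T_0$, an induced subgraph of $\Gamma$, and let $U_0$ be its subdivision in $U$.

*Copies of $A$ in $U_0$.* By Lemma 3, every induced 2-atom of $\Gamma_0$ with at most $h$ vertices lies in a frame. So its value of $\rho$ is at most $\rho(A)$. Subdivide the chosen selectors one at a time. By Lemma 4, this bound persists at each step, and any such 2-atom attaining it was already an induced subgraph before the step.

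Hence every copy of $A$ in $U_0$ is a copy in a frame of $\Gamma_0$. It is not that frame's copy of $A_0$, which has a subdivided edge. So it lies in that frame's copy of $R'$.

*$U_0$ is $T$-free.* The frames' copies of $R'$ avoid $q$, so they contain no selector. Their vertices outside the copies of $A_0$ are private to their frames. Thus each hangs at its edge in $U_0$, and shares at most one end of that edge with any other. Lemma 6 with $j=2$ shows that $U_0$ is $T$-free.

*$U$ is $C$-free.* The graph $U$ is built from $U_0$ by successively attaching copies of the blocks of $C$ other than $T_0$, each along a single vertex. A copy of $T$ in $U$ is 2-connected and is not in $U_0$, so it lies in one of these blocks. By the choice of $T$ it equals that block, so it lies in one of the disjoint copies of $R$. Lemma 6 with $j=1$ shows that $U$ is $C$-free. ∎

Finally, write $H$ as the disjoint union of $\mu\ge1$ copies of $C$ and a graph $H'$ with no component isomorphic to $C$. By the choice of $C$, the graph $H'$ is $C$-free. Output the disjoint union of $\mu$ copies of $\Gamma$ and $k+1$ copies of $H'$, with budget $k$.

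Suppose $G$ has no vertex cover of size at most $k$. By Lemma 2, any $k$ subdivisions leave a frame untouched in each copy of $\Gamma$. They also leave a copy of $H'$ untouched. Together these form a copy of $H$.

Suppose $G$ has such a cover. Use it to turn the first copy of $\Gamma$ into the $C$-free graph $U$. Since $\Gamma-q$ is an induced subgraph of $U$, every copy of $C$ in $\Gamma$ contains $q$. So the resulting graph has at most $\mu-1$ pairwise disjoint copies of $C$, and is therefore $H$-free.

All three reductions run in polynomial time and have budget at most $2k$. This proves the theorem. ∎
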